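\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\cV}{{\cal V}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\begin{center}
{\Large De Sitter vacua at fixed tadpole\\[1mm] from the type II nongeometric dictionary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We construct metastable de Sitter vacua of the $T$-dual type II flux potential of arXiv:1909.07391, for arbitrary triple intersection numbers and with the tree-level $\alpha'$-corrections to the prepotentials retained. First, we show that the NS-NS part of the potential has a universal non-supersymmetric Minkowski point, at which all NS-NS moduli except the dilaton are massive. Secondly, we approach this point with integer fluxes that obey all the cohomology Bianchi identities and cancel a prescribed tadpole. For every type IIB orientifold with $h^{2,1}_->h^{1,1}$, and every tadpole with net $O7$-charge, this gives infinitely many de Sitter minima with all closed string moduli massive. Along the family the non-geometric fluxes stay fixed, while $g_s\to0$ and $\cV\to\infty$ as powers of the $H$-flux. The result extends to all $h^{2,1}_-\geq3$ if flat RR axions are allowed, and to the mirror type IIA models. We illustrate it with an explicit family built from a Pell equation. These are statements about the four-dimensional supergravity; no string uplift is claimed.
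\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_intro}

Non-geometric fluxes enter type II compactifications when the flux superpotential is required to be covariant under $T$-duality \cite{STW,ACFI}. On Calabi-Yau (CY) orientifolds they act as maps between cohomology groups \cite{BG,GLW,RW}, and they give a tree-level potential to every type of closed string modulus. This potential has been related to gauged supergravity \cite{DFT} and to Double Field Theory \cite{BFP}. Shukla \cite{Shukla} matched the fluxes, moduli, tadpoles and Bianchi identities of the type IIA and type IIB theories one by one. He also wrote the common potential in a compact form, at leading order in large volume and large complex structure, with the aim of making non-supersymmetric moduli stabilization accessible to analytic methods.

The main question about this potential is whether it has de Sitter minima once the flux constraints are imposed. Minima were found in toroidal models \cite{CGM,BDD}, and deformations of Minkowski points have been used to produce them analytically \cite{KLVW,BDDV}. Plauschinn \cite{Plauschinn} argued that fluxes should contribute to the tadpoles with the sign of $D$-branes, and concluded that none of the known stable examples with $H$, geometric, $Q$ and $R$ fluxes is consistent. He left open whether a consistent one exists. Later analytic scans excluded 227 of 256 flux configurations within a type IIA ansatz \cite{PQS}, and all but about one percent of the configurations of the isotropic torus \cite{AGLS}, leaving the rest undecided. In a Landau-Ginzburg model without K\"ahler moduli, de Sitter minima appear when the tadpole bound is ignored \cite{Bardzell}. A recent account of the situation is given in \cite{Andriot}.

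\subsubsection*{Motivation and goals}
We answer this question in the affirmative for the four-dimensional theory of \cite{Shukla}, with the Bianchi identities listed there. The difficulty is that the tadpole is a fixed integer, so that it cannot be rescaled together with the fluxes. Our results are as follows.

\begin{itemize}
\item We find a choice of $H$ and $Q$ flux for which the NS-NS potential has a minimum at zero energy, with broken supersymmetry and with only the dilaton flat. Its Hessian does not depend on the intersection numbers of the threefold or of its mirror.

\item We solve flux quantization, the Bianchi identities and the tadpole conditions exactly, in a way that leaves two components of $H$ and one component of $F_3$ free.

\item We use this freedom to prove the Theorem of section \ref{sec_dS}. It gives, for instance, de Sitter minima labelled by a large integer $k$ with
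\[
H\sim k,\qquad F_3\sim k^{3/5},\qquad g_s\sim k^{-1/5},\qquad \cV\sim k^{3/2},\qquad V\sim k^{-13/5},
\]
at fixed $\omega$, $Q$ and tadpoles. If $h^{2,1}_->h^{1,1}$, all moduli are massive. The tadpoles may be chosen to cancel the $O$-plane charges without any $D$-branes.

\item The proof keeps the Euler characteristic terms and the instanton terms of both prepotentials, which are dropped in the compact potential of \cite{Shukla}. This matters because the vacuum energy is a small remainder of large terms.
\end{itemize}

\noindent
To our knowledge, no family of de Sitter minima with these properties was known in this setting. Three ingredients are borrowed. The balance of three powers of the dilaton, with the criterion $1<4ac/b^2<9/8$, is that of \cite{Silverstein}. An RR flux which drops out of the tadpole is used to reach weak coupling, as for the AdS vacua of \cite{DGKT}; infinite supersymmetric families with non-geometric flux appear in \cite{STW2}. Minkowski minima from $H$ and $Q$ alone are known for the moduli of a two-torus \cite{HLM}. Obstructions to parametric control of de Sitter solutions \cite{Junghans,BCRW} concern geometric backgrounds, and do not conflict with our result.

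Section \ref{sec_prelim} fixes the setup and the scalar potential. Section \ref{sec_mink} contains the Minkowski point, and section \ref{sec_dS} the construction of the de Sitter vacua. Section \ref{sec_app} gives an explicit example and the type IIA version. We discuss the limits of the result in section \ref{sec_concl}, and tabulate the two dual families in appendix \ref{sec_table}.

\section{Non-geometric orientifolds: preliminaries}
\label{sec_prelim}

\subsection{Type IIB setup}
We consider an $O3/O7$ orientifold in the conventions of \cite{Shukla}, and write
\begin{equation}
n=h^{2,1}_-\,,\qquad m=h^{1,1}=h^{1,1}_++h^{1,1}_-\,.
\end{equation}
The chiral fields are $U^i=v^i-iu^i$, with $i=1,\dots,n$, and $\Phi^I=(S,G^a,T_\alpha)=c^I+i\tau^I$, with $I=0,\dots,m$. We use $\hat I$ for the values $1,\dots,m$, and $s=\tau^0=1/g_s$.

\subsubsection*{K\"ahler potential}
The K\"ahler potential is $K=K_{cs}+K_Q$. The first piece is $K_{cs}=-\ln[-i(\bar{\cal X}^\Lambda{\cal F}_\Lambda-{\cal X}^\Lambda\bar{\cal F}_\Lambda)]$, where ${\cal X}^\Lambda=(1,U^i)$ and the prepotential is, at ${\cal X}^0=1$,
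\begin{equation}
\label{eq:prepot}
{\cal F}=-\tfrac16 l_{ijk}U^iU^jU^k+\tfrac12\tilde p_{ij}U^iU^j+\tilde p_iU^i-\tfrac i2\tilde p_0+{\cal F}_{\rm inst}\,.
\end{equation}
For the cubic term alone, $K_{cs}=-\ln(8\,\cU)$ with $\cU=\frac16l_{ijk}u^iu^ju^k$. The classical form of the second piece is \cite{GL}
\begin{equation}
\label{eq:KQcl}
K_Q^{\rm cl}=-4\ln s-2\ln\cV,\qquad
\tau^I=s\left(1,\ b^a,\ -\tfrac12\ell_{\alpha\beta\gamma}t^\beta t^\gamma+\tfrac12\hat\ell_{\alpha ab}b^ab^b\right),
\end{equation}
with $\cV=\frac16\ell_{\alpha\beta\gamma}t^\alpha t^\beta t^\gamma$ the string-frame volume. We write $l(\cdot,\cdot,\cdot)$, $\ell(\cdot,\cdot,\cdot)$ and $\hat\ell(\cdot,\cdot,\cdot)$ for the corresponding trilinear forms. We allow any corrections which respect the following two conditions.

\begin{itemize}
\item[(A)] There is a large complex structure direction $u_*$. That is, $l(u_*,u_*,u_*)>0$, the form $l(u_*,\cdot,\cdot)$ has signature $(1,n-1)$, and ${\cal F}_{\rm inst}(RU)$ decays exponentially as $R\to\infty$ for $U$ near $-iu_*$.

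\item[(B)] $K_Q$ depends only on the $\tau^I$, and $e^{-K_Q}$ is homogeneous of degree four. At large volume,
\begin{equation}
\label{eq:B}
K_Q(\tau^0,\sqrt k\,\tau^a,k\,\tau_\alpha)+3\ln k=K_Q^{\rm cl}(\tau)+O(k^{-1/2})
\end{equation}
as $k\to\infty$, locally uniformly in the K\"ahler cone and together with all derivatives.
\end{itemize}

\noindent
Homogeneity is the dilaton dependence of string tree level. Condition (B) covers the K\"ahler potential of \cite{Shukla} with its terms $p_0$, $p_\alpha$ and $p_{\alpha a}$, and it also allows worldsheet instantons.

\subsubsection*{Flux superpotential}
A flux is a vector $A=(A_\Lambda,A^\Lambda)$ in the lattice $\Gamma={\mathbb Z}^{2n+2}$. We define
\begin{equation}
\langle A,B\rangle=A_\Lambda B^\Lambda-A^\Lambda B_\Lambda\,,\qquad A(U)=A_\Lambda{\cal X}^\Lambda-A^\Lambda{\cal F}_\Lambda\,.
\end{equation}
The words orthogonal and isotropic will refer to this symplectic pairing. With the RR flux $F$ and the NS-NS fluxes $\Xi_I=(H,\omega_a,\hat Q^\alpha)$, the superpotential is
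\begin{equation}
\sqrt2\,W=F(U)-\Phi^I\,\Xi_I(U)\,.
\end{equation}

\subsubsection*{Tadpoles and Bianchi identities}
We switch off the fluxes which carry an $h^{2,1}_+$ index, so there are no $D$-terms. The fourteen Bianchi identities of \cite{Shukla} and the tadpole conditions then reduce to
\begin{equation}
\label{eq:constraints}
\langle\Xi_I,\Xi_J\rangle=0\,,\qquad \langle F,\Xi_I\rangle=N_I\,.
\end{equation}
The integers $N_I=(N_0,N_a,N^\alpha)$ are fixed by the $D3$, $D5$ and $D7$ charges of the local sources. Their sign is such that $N_I\tau^I$ is negative when $O$-planes dominate. We say that there is \emph{net $O7$-charge} if
\begin{equation}
\label{eq:O7}
N^\alpha\ell_{\alpha\beta\gamma}\,y^\beta y^\gamma>0\quad\text{for some K\"ahler class }y^\alpha .
\end{equation}
This holds whenever there are $O7$-planes and no $D7$-branes, because $N^\alpha$ is then a positive multiple of the class of an effective divisor. The condition is open, so we take $y$ to be a primitive integer vector.

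\subsection{Scalar potential with exact periods}
For a real flux $A$, let $Z_A=e^{K_{cs}/2}A(U)/\sqrt2$. In our normalization, the standard identity of special geometry \cite{CDF} reads
\begin{equation}
\label{eq:SG}
Z_A\bar Z_B+K^{i\bar j}\,\overline{D_jZ_A}\,D_iZ_B=(A,B)+\tfrac i4\langle A,B\rangle\,.
\end{equation}
Here $(A,B)$ is real, symmetric and positive definite, and we write $\|A\|^2=(A,A)$. Set
\begin{equation}
f=F-c^I\Xi_I\,,\qquad h=\tau^I\Xi_I\,,\qquad Z_I=Z_{\Xi_I}\,,
\end{equation}
so that ${\cal Z}\equiv e^{K_{cs}/2}W=Z_f-iZ_h$. Homogeneity gives $K^{I\bar J}K_{\bar J}=-2i\tau^I$ and $K^{I\bar J}K_IK_{\bar J}=4$. Therefore
\begin{equation}
e^{K_{cs}}K^{I\bar J}D_IW\,\overline{D_JW}=K^{I\bar J}Z_I\bar Z_J+4|{\cal Z}|^2+4\,\im(Z_f\bar Z_h)-4|Z_h|^2 .
\end{equation}
We add $|D_i{\cal Z}|^2-3|{\cal Z}|^2$ and use (\ref{eq:SG}). The terms bilinear in $f$ and $h$ combine into $\frac12\langle f,h\rangle$, which equals $\frac12N_I\tau^I$ by (\ref{eq:constraints}). The result is
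\begin{equation}
\label{eq:V}
V=e^{K_Q}\Big[\,s^2\cN+\tfrac12N_I\tau^I+\|f\|^2\Big],\qquad
s^2\cN=|D_iZ_h|^2-3|Z_h|^2+K^{I\bar J}Z_I\bar Z_J\,.
\end{equation}
The three terms are $V^{\rm NS}$, $V^{\rm loc}$ and $V^{\rm RR}$. Formulae of this kind are known, see in particular \cite{Plauschinn}. Without corrections, (\ref{eq:V}) is the potential which \cite{Shukla} expands in axionic flux polynomials.

Two properties will be used. First, $\cN$ is quadratic in the NS-NS fluxes and depends only on the fields
\begin{equation}
\varphi=(t^\alpha,b^a,u^i,v^i)\,,
\end{equation}
where $t$ and $b$ are the coordinates defined by (\ref{eq:KQcl}). Secondly, the RR axions $c^I$ appear only in $\|f\|^2$, with Hessian proportional to $(\Xi_I,\Xi_J)$. The number of massive RR axions is thus the rank of $\Xi$. The Bianchi identities bound this rank by $n+1$, so all moduli can be massive only if $n\geq m$ \cite{Plauschinn}.

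\section{A universal Minkowski point of the NS-NS potential}
\label{sec_mink}

In this section the prepotential is cubic, $K_Q=K_Q^{\rm cl}$, and the fluxes are real numbers. The corrections and the quantization are restored in section \ref{sec_dS}.

\subsection{Flux ansatz}
Put $x^i=iU^i=u^i+iv^i$, $l_*=l(u_*,u_*,u_*)$ and $\ell_*=\ell(y,y,y)$, and define
\begin{equation}
P_1=\frac{l(u_*,u_*,x)}{l_*}\,,\qquad P_2=\frac{l(u_*,x,x)}{l_*}\,,\qquad P_3=\frac{l(x,x,x)}{l_*}\,.
\end{equation}
We identify a flux $A$ with its polynomial $A(U)$. The polynomials $1$, $iP_1$, $P_2$, $iP_3$ are real fluxes, whose non-zero components are respectively
\begin{equation}
A_0=1,\qquad A_i=-\frac{l_{ijk}u_*^ju_*^k}{l_*},\qquad A^i=-\frac{2u_*^i}{l_*},\qquad A^0=-\frac6{l_*}\,.
\end{equation}
They span a symplectic subspace $L_4$, with non-zero pairings $\langle1,iP_3\rangle=-6/l_*$ and $\langle iP_1,P_2\rangle=2/l_*$. Our ansatz is
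\begin{equation}
\label{eq:seed}
\omega_a=0,\qquad \hat Q^\alpha=-\frac{2y^\alpha}{\ell_*}\,Q_*,\qquad
Q_*=\sqrt3\,(1-\lambda P_2),\qquad H=H_*=1+\sqrt3\,P_2\,,
\end{equation}
where
\begin{equation}
\lambda=2-\sqrt3\,,\qquad \lambda^2=4\lambda-1\,.
\end{equation}
Since $\langle H_*,Q_*\rangle=0$, the Bianchi identities hold.

We parametrize the fields near $\varphi_*=(y,0,u_*,0)$ by
\begin{equation}
t=\sqrt w\,(y+\eta)\,,\qquad x=\sx\,u_*+\xi+i\nu\,,\qquad \sx=\sqrt z+iv\,.
\end{equation}
The real vectors $\eta,\xi,\nu$ are primitive, meaning $\ell(y,y,\eta)=l(u_*,u_*,\xi)=l(u_*,u_*,\nu)=0$. The forms
\begin{equation}
|\eta|^2=-\frac{\ell(y,\eta,\eta)}{\ell_*}\,,\qquad |b|^2=-\frac{\hat\ell(y,b,b)}{\ell_*}\,,\qquad \xi\cdot\xi'=-\frac{l(u_*,\xi,\xi')}{l_*}
\end{equation}
are positive definite, by the Hodge index theorem and by (A).

To evaluate $\cN$ we need the inverse metrics. Let $\ell_{\alpha\beta}=\ell_{\alpha\beta\gamma}t^\gamma$, $\ell_\alpha=\ell_{\alpha\beta}t^\beta$, $\hat\ell_{ab}=\hat\ell_{\alpha ab}t^\alpha$ and $l_{ij}=l_{ijk}u^k$, with upper indices denoting inverse matrices. In the coordinates $(s,b^a,\frac s2\ell_\alpha)$ the metric $K_{I\bar J}\,d\tau^Id\tau^J$ is block diagonal, with inverse blocks
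\begin{equation}
4s^2,\qquad -4\cV\,\hat\ell^{ab},\qquad s^2(\ell_\alpha\ell_\beta-4\cV\,\ell_{\alpha\beta})\,.
\end{equation}
In the coordinates $x^i$ one has $K^{ij}=2u^iu^j-4\,\cU\,l^{ij}$ and $K^{ij}K_j=-2u^i$. These are the metrics used in \cite{GL,Shukla}. The term $K^{I\bar J}Z_I\bar Z_J$ is the squared gradient of $Z_h$ with respect to $\tau$. Hence, for $\omega_a$ and $\hat Q^\alpha$ as in (\ref{eq:seed}) and for any $H$,
\begin{equation}
\label{eq:P}
\cP\equiv16\,\cU\,\cN=K^{ij}\partial_i\sh\,\overline{\partial_j\sh}-4\,\re\big(\bar\sh\,u^i\partial_i\sh\big)+4\big|H+|b|^2Q_*\big|^2+{\cal C}\,|Q_*|^2 .
\end{equation}
Here
\begin{equation}
\sh=H+\rho\,Q_*\,,\qquad \rho=w(1-|\eta|^2)+|b|^2 ,
\end{equation}
and
\begin{equation}
\label{eq:C}
\begin{split}
{\cal C}&=\frac4{\ell_*^2}\Big[\ell(y,t,t)^2-4\cV\,\ell(y,y,t)-4\cV\,\hat\ell^{ab}\,(y^\alpha\hat\ell_{\alpha ac}b^c)(y^\beta\hat\ell_{\beta bd}b^d)\Big]\\
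&=\tfrac43w^2+\tfrac83w|b|^2+\dots
\end{split}
\end{equation}
The dots are at least cubic in $(\eta,b)$. The terms in $|\eta|^2$ cancel, because $\ell(y,t,t)=w\ell_*(1-|\eta|^2)$ and $6\cV=w^{3/2}\ell_*(1-3|\eta|^2+\dots)$.

\subsection{The Hessian}

\begin{lemma}
\label{lem:hess}
For the fluxes (\ref{eq:seed}) and any intersection numbers, one has
\begin{equation}
\label{eq:hess}
\cP=8\big(\delta w^2+\delta z^2-2\lambda\,\delta w\,\delta z\big)+32\lambda\,v^2+16\lambda\big(|\eta|^2+|\xi|^2\big)+16\sqrt3\big(|b|^2+|\nu|^2\big)
\end{equation}
up to cubic terms, where $\delta w=w-1$ and $\delta z=z-1$. As $0<\lambda<1$, the function $\cN$ has a non-degenerate minimum at $\varphi_*$, with value zero.
\end{lemma}

\begin{proof}
Let $H$ be any element of $L_4$. The fields $\eta$ and $b$ enter (\ref{eq:P}) only at second order. A term linear in $\xi$ must be built from $l$, $u_*$ and the inverse of $l(u_*,\cdot,\cdot)$. It is therefore proportional to $l(u_*,u_*,\xi)=0$, whatever the values of $w$ and $\sx$. The same holds for $\nu$. For $H=H_*$, complex conjugation $(v,\nu)\to(-v,-\nu)$ is also a symmetry. The Hessian thus splits into blocks, which we compute in turn.

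\medskip\noindent
\emph{The fields $w,z,v$.} At $\eta=b=\xi=\nu=0$ we have $P_j=\sx^j$. With a prime for $d/d\sx$, eqn.~(\ref{eq:P}) becomes
\begin{equation}
\label{eq:ray}
\cP=\tfrac43z\,|\sh'|^2-4\sqrt z\,\re(\bar\sh\,\sh')+4|H|^2+\tfrac43w^2|Q_*|^2 .
\end{equation}
For $H=H_*$ we have $\sh=h_0+h_2\sx^2$, with $h_0=1+\sqrt3\,w$ and $h_2=\sqrt3\,(1-\lambda w)$. The first two terms of (\ref{eq:ray}) add up to $-8zh_0h_2-\frac83z(z+v^2)h_2^2$. At $v=0$, using $\lambda^2=4\lambda-1$,
\begin{equation}
\begin{split}
\cP&=4(1+\sqrt3z)^2+4w^2(1-\lambda z)^2-8\sqrt3\,z(1+\sqrt3w)(1-\lambda w)-8z^2(1-\lambda w)^2\\
&=4\Big[(1-wz)^2+(w-z)^2-4\lambda\,wz\,(1-w)(1-z)\Big].
\end{split}
\end{equation}
This gives the first term of (\ref{eq:hess}). From now on $w=z=1$, where
\begin{equation}
h_0=H_*=1+\sqrt3,\qquad h_2=Q_*=3-\sqrt3,\qquad h_2^2=6\lambda,\qquad h_0h_2=2\sqrt3\,.
\end{equation}
The coefficient of $v^2$ is $-\frac83h_2^2+8\sqrt3(\sqrt3-1)+8\lambda(1+\lambda)=32\lambda$.

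\medskip\noindent
\emph{The fields $\eta,b$.} The variable $w$ enters through $\rho$ and ${\cal C}$, and $\partial_w\cP=0$ at $\varphi_*$. At fixed ${\cal C}$ this implies $\partial_\rho\cP=-\frac83Q_*^2=-16\lambda$. So the coefficient of $|\eta|^2$ is $16\lambda$, and that of $|b|^2$ is $-16\lambda+8H_*Q_*+\frac83Q_*^2=16\sqrt3$.

\medskip\noindent
\emph{The fields $\xi,\nu$.} We use $6\,\cU=l_*(1-3|\xi|^2+\dots)$ and expand the inverse of $l(u_*+\xi,\cdot,\cdot)$. To second order,
\begin{equation}
\begin{aligned}
P_2&=1-|\xi|^2+|\nu|^2-2i\,\xi\cdot\nu\,,&\qquad u^i\partial_iP_2&=2\,(1-|\xi|^2-i\,\xi\cdot\nu)\,,\\
l^{ij}\partial_iP_2\,\overline{\partial_jP_2}&=\frac4{l_*}(1-|\nu|^2)\,,&
K^{ij}\partial_iP_2\,\overline{\partial_jP_2}&=\tfrac{16}3-8|\xi|^2+\tfrac83|\nu|^2 .
\end{aligned}
\end{equation}
The last two terms of (\ref{eq:P}) contribute $C_*(|\nu|^2-|\xi|^2)$, where
\begin{equation}
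C_*=8\sqrt3\,H_*-\tfrac83\sqrt3\,\lambda\,Q_*=64-16\sqrt3\,.
\end{equation}
The total coefficient of $|\xi|^2$ is then $8h_2^2+8h_0h_2-C_*=16\lambda$. That of $|\nu|^2$ is $C_*-\frac{16}3h_2^2=16\sqrt3$.
\end{proof}

\noindent
At this point $\sh=4$, so $W\neq0$ while $V=0$, and supersymmetry is broken.

\subsection{Response to a change of the $H$-flux}
By Lemma \ref{lem:hess} and the implicit function theorem, the minimum persists for nearby fluxes. We call its value $\epsilon(H)$, which is a smooth function. Consider the two directions
\begin{equation}
J_1=1\,,\qquad J_2=3iP_1+\lambda\,iP_3\,.
\end{equation}
Both lie in $L_4$ and are orthogonal to $Q_*$, so they preserve the Bianchi identities.

\begin{lemma}
\label{lem:curve}
With $\cU_*=l_*/6$,
\begin{equation}
\label{eq:eps}
\epsilon(H_*+\zeta J_1+\theta J_2)=\frac{\sqrt3-1}{\cU_*}\Big(\zeta+\tfrac12\theta^2\Big)+O\big(\zeta^2,\ |\zeta\theta|,\ |\theta|^3\big)\,.
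\end{equation}
In particular $\epsilon$ changes sign, and its zero locus in the $(\zeta,\theta)$-plane has non-zero curvature.
\end{lemma}

\begin{proof}
The fields $\eta,b,\xi,\nu$ decouple as before, so we use (\ref{eq:ray}). At $\varphi_*$ one has $\sh=4$, $\sh'=\sh''=6-2\sqrt3$ and $H_*'=2\sqrt3$. The term linear in $\zeta$ has coefficient $8H_*-4\sh'=16(\sqrt3-1)$.

Complex conjugation also reverses $\theta$, so at second order $\theta$ mixes only with $v$. Write $J_2=i\psi(\sx)$, so that $\psi=5-\sqrt3$, $\psi'=9-3\sqrt3$ and $\psi''=6\lambda$ at $\sx=1$. The coefficients in $\cP$ are
\begin{equation}
\begin{aligned}
\theta^2:&\quad \tfrac43\psi'^2-4\psi\psi'+4\psi^2=40-16\sqrt3\,,\\
\theta v:&\quad \tfrac83\sh'(\psi'-\psi'')-4(\sh'\psi-\sh\psi'')+8(H_*'\psi-H_*\psi')=32\sqrt3\,\lambda\,.
\end{aligned}
\end{equation}
Together with $32\lambda v^2$, these terms equal $32\lambda(v+\frac{\sqrt3}2\theta)^2+8(\sqrt3-1)\theta^2$. Minimizing over $v$ and dividing by $16\,\cU_*$ gives (\ref{eq:eps}).
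\end{proof}

\section{De Sitter vacua at fixed tadpole}
\label{sec_dS}

We now return to integer fluxes and to the corrected K\"ahler potential and periods.

\begin{theorem}
Assume (A) and (B), and let $n\geq\min(3,m+1)$. Fix integer tadpoles $N_I$ with net $O7$-charge. Fix also a number $0<\delta<\frac18$ and a sequence $s_k\geq1$ with $s_k=o(k^{1/4})$.

Then there are integer fluxes $\omega_a,\hat Q^\alpha$, independent of $k$, and for all large $k$ integer fluxes $H=O(k)$ and $F=O(\sqrt{ks_k})$, with the following properties.
\begin{itemize}
\item[(i)] The Bianchi identities and tadpole conditions (\ref{eq:constraints}) hold exactly.
\item[(ii)] The potential has a local minimum with $V>0$. Exactly $\max(0,m+1-n)$ RR axions are flat, and the Hessian is positive definite in all the other directions. In particular, all moduli are massive if $h^{2,1}_->h^{1,1}$.
\item[(iii)] As $k\to\infty$, one has $g_ss_k\to1$ and $V/|V^{\rm loc}|\to\delta$. The quantities $\cV/k^{3/2}$ and $k^2s_k^3\,V$ tend to positive constants.
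\item[(iv)] The vector $t^\alpha/\sqrt k$ tends to an interior point of the K\"ahler cone. The $U^i$ tend to a point which can be chosen arbitrarily deep in the large complex structure region.
\end{itemize}
\end{theorem}

\noindent
If the orientifold requires all fluxes to be multiples of an integer $d$, one applies the Theorem to $N_I/d^2$ and multiplies all fluxes by $d$. This only multiplies $V$ by $d^2$. The proof occupies the rest of this section.

\subsection{Stabilizing the dilaton}
The following lemma turns a small positive value of $\epsilon$ into a de Sitter minimum. Its one-field version is the criterion of \cite{Silverstein}.

\begin{lemma}
\label{lem:lift}
Let $L_k\to\infty$ and
\begin{equation}
\label{eq:Vk}
\hat V_k(\hat s,\varphi)=\frac{\gamma_k(\varphi)}{\hat s^4}\Big[\hat s^2L_k\,\cN_k(\varphi)-\hat s\,\cT_k(\varphi)+\cR_k(\varphi)\Big].
\end{equation}
Suppose that $\gamma_k,\cN_k,\cT_k,\cR_k$ converge in $C^2$ near a point $\varphi_\infty$, at which the limit of $\cN_k$ has a non-degenerate minimum. Let $\gamma,\cT,\cR>0$ be the limits of the other three functions at $\varphi_\infty$. Suppose also that $L_k\min\cN_k\to\cA$, with
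\begin{equation}
\label{eq:window}
1<\frac{4\cA\cR}{\cT^2}<\frac98\,.
\end{equation}
Then, for large $k$, $\hat V_k$ has a non-degenerate local minimum with positive value, whose position in $\varphi$ tends to $\varphi_\infty$. If
\begin{equation}
\label{eq:delta}
\cA=\tfrac12\cT(1+4\delta)\,,\qquad\cR=\tfrac12\cT(1-2\delta)\,,\qquad 0<\delta<\tfrac18\,,
\end{equation}
then $\hat s\to1$ and the value tends to $\gamma\,\delta\,\cT$.
\end{lemma}

\begin{proof}
The product $(1+4\delta)(1-2\delta)$ increases from $1$ to $\frac98$ on $[0,\frac18]$. After a constant rescaling of $\hat s$ we may therefore assume (\ref{eq:delta}). Let $\varphi_k$ be the minimum of $\cN_k$, and put $\varphi=\varphi_k+\chi/\sqrt{L_k}$. On compact sets of $(\hat s,\chi)$ with $\hat s>0$, the function $\hat V_k$ converges in $C^2$ to
\begin{equation}
\gamma\left[\frac{\cA+\frac12\chi^T{\cal H}\chi}{\hat s^2}-\frac{\cT}{\hat s^3}+\frac{\cR}{\hat s^4}\right],
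\end{equation}
where ${\cal H}>0$ is the limiting Hessian of $\cN_k$. This function has a critical point at $(\hat s,\chi)=(1,0)$, with value $\gamma\delta\cT>0$. Its Hessian there is $\gamma\,{\rm diag}\big((1-8\delta)\cT,\,{\cal H}\big)>0$. A non-degenerate minimum persists under $C^2$-small perturbations.
\end{proof}

\subsection{Solving the Bianchi identities and the tadpole conditions}

\subsubsection*{Exact periods}
Replace $U$ by $RU$ and make the real symplectic change of basis
\begin{equation}
\begin{aligned}
A_0&\to R^{-3/2}(A_0-\tilde p_iA^i),&\qquad A^0&\to R^{3/2}A^0,\\
A_i&\to R^{-1/2}(A_i-\tilde p_{ij}A^j-\tilde p_iA^0),& A^i&\to R^{1/2}A^i .
\end{aligned}
\end{equation}
By (A), the functions $Z_A$ and the metric then differ from those of the cubic prepotential by $O(R^{-3})$, together with their derivatives. We fix a large $R$. In the new basis $\Gamma$ is some unimodular lattice in ${\mathbb R}^{2n+2}$, and we need nothing else about it. The word rational refers to $\Gamma\otimes{\mathbb Q}$.

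\subsubsection*{Real flux data}
Let $r=\min(m,n-1)$. The hypothesis on $n$ ensures that $r\geq2$ or $r=m$. There is therefore a primitive sublattice of ${\mathbb Z}^m$ of rank $r$ which contains both $(0,y^\alpha)$ and $(N_a,N^\alpha)$. Choose a basis $y^{(1)},\dots,y^{(r)}$ of it with $y^{(1)}=(0,y^\alpha)$, and write
\begin{equation}
N_{\hat I}=\sum_{p=1}^ry^{(p)}_{\hat I}N^{(p)}\,,\qquad \Xi_{\hat I}=\sum_{p=1}^ry^{(p)}_{\hat I}\,q_p\,,
\end{equation}
with $N^{(p)}\in{\mathbb Z}$. The vectors $q_p$ are to be chosen.

The orthogonal complement of $L_4$ is symplectic, of dimension $2n-2$. In it we choose a symplectic plane $\Sigma_*$, and independent vectors $q_2^*,\dots,q_r^*$ which are orthogonal to each other and to $\Sigma_*$. This is possible because $r-1\leq n-2$. We set $q_1^*=-2Q_*/\ell_*$, and take $q_2^*,\dots,q_r^*$ so short that $\hat Q^\alpha$ is close to (\ref{eq:seed}). The space
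\begin{equation}
\cE_*=\big(\Sigma_*+{\rm span}\,q_p^*\big)^\perp
\end{equation}
contains $H_*$, $J_1$ and $J_2$. Moreover $H_*$, the $q_p^*$ and a basis of $\Sigma_*$ are linearly independent.

\subsubsection*{Integer flux data}
Approximate the $q_p^*$ one after another by rational vectors, each inside the rational subspace orthogonal to the previous ones. This gives mutually orthogonal $d_p\in\Gamma$ and an integer $D>0$, with $d_p/D$ as close to $q_p^*$ as we like. Let ${\cal I}$ be their span. The rational space ${\cal I}^\perp$ contains vectors $a_1,a_2\in\Gamma$ whose directions are close to those of a basis of $\Sigma_*$.

The space ${\cal I}+{\mathbb R}a_1$ is rational and isotropic, of dimension $r+1\leq n$. A basis of a primitive isotropic sublattice of $\Gamma$ extends to a symplectic basis of $\Gamma$, which has $n+1$ pairs. At least one pair is orthogonal to the sublattice. So there are $a,e\in\Gamma$, orthogonal to ${\cal I}$ and to $a_1$, with $\langle a,e\rangle=1$. For large integers $M$ and $M'$ define
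\begin{equation}
F'=Ma_1+a\,,\qquad F''=a_2-\langle a_2,e\rangle F'\,,\qquad q_p=M'd_p+N^{(p)}e\,.
\end{equation}
The vectors $F',F'',e$ lie in ${\cal I}^\perp$, with $\langle F',e\rangle=1$ and $\langle F'',e\rangle=0$. It follows that
\begin{equation}
\langle q_p,q_{p'}\rangle=\langle e,q_p\rangle=\langle F'',q_p\rangle=0\,,\qquad\langle F',q_p\rangle=N^{(p)}\,.
\end{equation}
The plane $\Sigma={\rm span}(F',F'')={\rm span}(a_1+a/M,\,a_2)$ is close to $\Sigma_*$, and $q_p/(M'D)$ is close to $q_p^*$. The rational space $\cE=(\Sigma+{\rm span}\,q_p)^\perp$ is therefore close to $\cE_*$.

These data are now fixed, and with them $\omega_a$ and $\hat Q^\alpha$. For every $H'\in\cE\cap\Gamma$ and every $j_0\in{\mathbb Z}$, the integer fluxes
\begin{equation}
\label{eq:family}
H=H'+N_0\,e\,,\qquad F=F'+j_0F''
\end{equation}
satisfy $\langle H,q_p\rangle=0$, $\langle F,q_p\rangle=N^{(p)}$ and $\langle F,H\rangle=N_0$. This proves (i).

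\subsection{Tuning the NS-NS energy}

\subsubsection*{An irrational slope}
Consider $\cN$ with the exact periods, with $K_Q^{\rm cl}$, with $\omega_a=0$ and with the $\hat Q^\alpha$ just constructed. As $\cN$ is quadratic in the fluxes, the common factor $M'D$ can be absorbed by using $M'DH_*$ as the reference value of $H$. We are then dealing with an arbitrarily small smooth perturbation of section \ref{sec_mink}. So the non-degenerate minimum persists, and its value $\epsilon$ is $C^2$-close to the function in Lemma \ref{lem:curve}, up to normalization.

Choose a point of $\cE$ near $M'DH_*$, and vectors $E_1,E_2\in\cE\cap\Gamma$ whose directions are close to those of $J_1,J_2$. In the resulting affine plane, the zero locus of $\epsilon$ is a curve with $d\epsilon(E_1)\neq0$ and with non-zero curvature. The slope $d\epsilon(E_2)/d\epsilon(E_1)$ is therefore not constant along the curve, and it takes all values in some interval. We choose a point $H_\infty$ on the curve such that
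\begin{equation}
\label{eq:slope}
\epsilon(H_\infty)=0\,,\qquad g\equiv d\epsilon(E_1)\neq0\,,\qquad \varpi\equiv\frac{d\epsilon(E_2)}{d\epsilon(E_1)}\ \text{ is a quadratic irrational}.
\end{equation}
Let $\varphi_\infty$ be the corresponding minimum of $\cN$. It is close to $\varphi_*$.

\subsubsection*{The large volume limit}
We now rescale $(t,b)\to\sqrt k\,(t,b)$, and write $H'=k\tilde H$ with $\tilde H\in\cE$ near $H_\infty$. From here on $\varphi$ denotes the rescaled fields. By (\ref{eq:B}), the exact potential is
\begin{equation}
\label{eq:Vscaled}
V=\frac{\gamma_k(\varphi)}{k^3s^4}\Big[k^2s^2\,\cN_k(\varphi;\tilde H)-ks\,\cT_k(\varphi)+\|f\|^2\Big],
\end{equation}
where $\gamma_k\to\cV^{-2}$ and
\begin{equation}
\cT_k=\tfrac14N^\alpha\big(\ell_{\alpha\beta\gamma}t^\beta t^\gamma-\hat\ell_{\alpha ab}b^ab^b\big)-\frac{N_ab^a}{2\sqrt k}-\frac{N_0}{2k}\,.
\end{equation}
The function $\cN_k$ is computed from the left side of (\ref{eq:B}) and the fluxes $(\tilde H+N_0e/k,\ \omega_a/\sqrt k,\ \hat Q^\alpha)$. It differs from $\cN$ by $O(k^{-1/2})$, with all derivatives. Its minimum value $\epsilon_k(\tilde H)$ therefore obeys
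\begin{equation}
\label{eq:epsk}
\epsilon_k=\epsilon+O(k^{-1/2})\quad\text{in }C^2 .
\end{equation}
By (\ref{eq:O7}), the limit $\cT$ of $\cT_k(\varphi_\infty)$ is positive. We define $\cA$ and $\cR$ by (\ref{eq:delta}).

\subsubsection*{Choice of the $H$-flux}
By (\ref{eq:slope}) and (\ref{eq:epsk}), $\epsilon_k$ has a zero $\tilde H_k\in\cE$ within $O(k^{-1/2})$ of $H_\infty$. Choose $H^0_k\in\cE\cap\Gamma$ at bounded distance from $k\tilde H_k$. Then $\beta_k=k\,\epsilon_k(H^0_k/k)$ is bounded. For integers $j_1,j_2=O(k^{1/4})$, put $H'=H^0_k+j_1E_1+j_2E_2$. Taylor's theorem gives
\begin{equation}
\label{eq:taylor}
k\,\epsilon_k(H'/k)=\beta_k+g\,(j_1+\varpi j_2)+O(k^{-1/4})\,.
\end{equation}
Indeed, the gradient at $H_k^0/k$ differs from that in (\ref{eq:slope}) by $O(k^{-1/2})$, and the quadratic remainder is $O(j^2/k)$.

The continued fraction of a quadratic irrational is eventually periodic, so its partial quotients are bounded \cite{Khinchin}. Hence there are coprime integers $P,Q$ with $|\varpi-P/Q|<Q^{-2}$ and $k^{1/4}\leq Q\leq Ck^{1/4}$, where $C$ does not depend on $k$. For $0\leq j_2<Q$, the number $\varpi j_2$ lies within $1/Q$ of $Pj_2/Q$, and the latter runs over all multiples of $1/Q$ modulo one. Any bounded real number is thus within $2/Q$ of some $j_1+\varpi j_2$ with $j_1,j_2=O(k^{1/4})$.

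We apply this to $(\cA/s_k-\beta_k)/g$. Eqn.~(\ref{eq:taylor}) then gives $k\,\epsilon_k=\cA/s_k+O(k^{-1/4})$. Since $s_k=o(k^{1/4})$,
\begin{equation}
\label{eq:tuned}
ks_k\,\epsilon_k(H'/k)\longrightarrow\cA\,,\qquad H/k\longrightarrow H_\infty\,.
\end{equation}

\subsection{The RR flux and the vacuum}
The $\Xi_I$ span the same space as $H/k,q_1,\dots,q_r$. For large $k$ this space has dimension $r+1$, and it converges to ${\cal S}={\rm span}(H_\infty,q_p)$. So $V$ is exactly flat along $m-r=\max(0,m+1-n)$ RR axions, and is a strictly convex quadratic function of the others. Minimizing over these replaces $\|f\|^2$ by the squared distance from $F$ to the span of the $\Xi_I$, measured with $\|\cdot\|$.

The vector $F''$ is not in ${\cal S}$, since the linear independence noted for the real data is an open condition. Let $\Delta(U)>0$ be its distance from ${\cal S}$. In (\ref{eq:family}) we choose
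\begin{equation}
j_0=\left\lfloor\frac{\sqrt{ks_k\cR}}{\Delta(U_\infty)}\right\rfloor .
\end{equation}
Then $\cR_k\equiv\min_c\|f\|^2/(ks_k)$ converges in $C^2$ to $\cR\,\Delta(U)^2/\Delta(U_\infty)^2$.

Finally put $s=s_k\hat s$. After the axions are eliminated, (\ref{eq:Vscaled}) becomes $V=k^{-2}s_k^{-3}\,\hat V_k$, with $\hat V_k$ as in (\ref{eq:Vk}) and $L_k=ks_k$. By (\ref{eq:tuned}), Lemma \ref{lem:lift} applies with the values (\ref{eq:delta}). It gives a non-degenerate minimum with $\hat s\to1$, $\varphi\to\varphi_\infty$ and $\hat V_k\to\gamma\delta\cT$.

The reduced Hessian is the Schur complement of the positive block of the non-flat axions, so the full Hessian is positive apart from the flat axions. This proves (ii) and (iii). Statement (iv) holds because $\varphi_\infty$ is close to $\varphi_*$ and $R$ is as large as we like. \qed

\section{Applications}
\label{sec_app}

\subsection{An explicit family with $h^{1,1}=1$ and $h^{2,1}_-=2$}
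In a simple model the tuning can be done in closed form. We use the uncorrected potential of \cite{Shukla}, with one K\"ahler modulus and $\cU=u^1(u^2)^2$. This is an illustration only, and we do not attach it to a particular threefold. Let $q$ be any positive integer, and define integers $X,Y,k$ by
\begin{equation}
X+\sqrt3\,Y=(1+\sqrt3)(2+\sqrt3)^{6j}\,,\qquad k=2X+3Y\,,\qquad j=0,1,2,\dots
\end{equation}
Then $X^2-3Y^2=-2$. Increasing $j$ by one replaces $k$ by $5042X+8733Y$, so $k\equiv5$ modulo $9$ for all $j$. We take as non-zero flux components
\begin{equation}
\label{eq:pell}
\begin{gathered}
\hat Q_0=-q,\qquad \hat Q^1=\hat Q^2=-1,\qquad
H_0=qY,\qquad H^1=24-k,\qquad H^2=-12-k,\\
F_1=-\frac{k+13}9\,,\qquad F_2=\frac{k-23}9\,,
\end{gathered}
\end{equation}
where all indices are values of $\Lambda$. These are integers, and for every $j$
\begin{equation}
\langle H,\hat Q\rangle=0\,,\qquad\langle F,\hat Q\rangle=4\,,\qquad\langle F,H\rangle=-4\,.
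\end{equation}
Both tadpoles have the sign required to cancel $O$-planes.

\subsubsection*{Step 1: the NS-NS energy}
Choose $u_*=(u_0,u_0)$ with $u_0^2=q\lambda/3$, so that $P_2=(x_2^2+2x_1x_2)/(3u_0^2)$; here we write the index of $x$ downstairs. The fluxes are
\begin{equation}
-\hat Q=\frac q{\sqrt3}\,Q_*\,,\qquad
H=\frac{q\lambda k}{\sqrt3}\left[H_*+\zeta+\varepsilon\,\frac{x_2^2-x_1x_2}{u_0^2}\right],
\end{equation}
with
\begin{equation}
\zeta=\frac{2(\sqrt3\,Y-X)}k\simeq\frac{2\lambda}{3Y^2}\,,\qquad\varepsilon=-\frac{8\sqrt3}k\,,\qquad k\simeq\frac{\sqrt3\,Y}\lambda\,.
\end{equation}
In terms of $\sigma=-\im\,T$ we have $h=\frac{q\sigma}{\sqrt3\,w}\,\sh$, where $w=\sigma/(\lambda ks)$.

As $\varepsilon^2$ is of the same order as $\zeta$, we need its coefficient. By complex conjugation we may work at real $x$. Put $x_2^2=u_0^2z(1+2d)$ and $x_1x_2=u_0^2z(1-d)$. Let $X_1$ and $X_2$ be the terms of $\sh$ proportional to $x_2^2$ and $x_1x_2$, and $h_0$ its constant term. With $K^{ij}={\rm diag}(4x_1^2,2x_2^2)$, eqn.~(\ref{eq:P}) reads
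\begin{equation}
\cP=\tfrac23(2X_1-X_2)^2-\tfrac83(X_1+X_2)^2-8h_0(X_1+X_2)+4H^2+\tfrac43w^2Q_*^2\,.
\end{equation}
Here $X_1+X_2=z(h_2+3\varepsilon d)$, $2X_1-X_2=z(2h_2d+3\varepsilon+3\varepsilon d)$, and $H=1+\zeta+z(\sqrt3+3\varepsilon d)$ is the normalized flux. The part quadratic in $(d,\varepsilon)$ is the perfect square $\frac23(2h_2d-3\varepsilon)^2$. So the $\varepsilon^2$ term cancels on minimizing over $d$, and Lemma \ref{lem:curve} gives $\epsilon=(\sqrt3-1)\zeta/u_0^3+O(Y^{-3})$.

\subsubsection*{Step 2: the de Sitter minimum}
At $v^i=0$ the flux $F$ satisfies $(F,H)=(F,\hat Q)=0$, so the minimum of $\|f\|^2$ over the axions is $\|F\|^2$. To leading order in $Y$, the potential at the minimum of $\cN$ is $e^{K_Q}(\cA'\sigma^2-\cT'\sigma+\cR')$, with
\begin{equation}
\cA'=\frac{q^2\epsilon}3=\frac{2\lambda(\sqrt3-1)\,q^2}{9u_0^3\,Y^2}\,,\qquad\cT'=2\,,\qquad\cR'=\frac{3F_1^2}{8u_0}=\frac{Y^2}{72\lambda^2u_0}\,.
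\end{equation}
After the rescalings $s=k\hat s$ and $t\to\sqrt k\,t$, we are in the situation of Lemma \ref{lem:lift} with $L_k=k^2$. The ratio in (\ref{eq:window}) is not affected by these rescalings, and equals
\begin{equation}
\frac{4\cA'\cR'}{\cT'^2}=\frac{\sqrt3-1}{36\lambda^3}=\frac{19+11\sqrt3}{36}\approx1.057\,.
\end{equation}
This lies between $1$ and $\frac98$. Hence, for all large $j$, the fluxes (\ref{eq:pell}) have a de Sitter minimum with all eight real scalars massive. Along the family $\delta\approx0.033$, and
\begin{equation}
u^i\to\sqrt{q\lambda/3}\,,\qquad g_s\propto Y^{-1},\qquad\cV\propto Y^{3/2},\qquad V\propto Y^{-5}.
\end{equation}
The coupling falls faster here than in the Theorem. In exchange, this particular tuning is finer than the $\alpha'$-corrections, so it applies to the uncorrected potential only.

\subsection{Type IIA orientifolds}
The dictionary of \cite{Shukla} identifies the K\"ahler potentials, superpotentials, Bianchi identities and tadpoles of the two theories. Our proof uses only these data. It therefore applies to type IIA $O6$ orientifolds with
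\begin{equation}
n=h^{1,1}_-\,,\qquad m=h^{2,1}\,,
\end{equation}
provided the mirror versions of (A), (B) and (\ref{eq:O7}) hold. In particular, $h^{1,1}_->h^{2,1}$ gives infinitely many de Sitter minima with all closed string moduli massive, at fixed $D6$ tadpoles.

The type IIA K\"ahler moduli tend to a finite point, at a volume as large as we like. The complex structure moduli grow as $\sqrt k$. The four-dimensional dilaton is given by $e^{4D}=e^{K_Q}$, so both it and the ten-dimensional coupling fall as $k^{-3/4}s_k^{-1}$. The growing NS-NS flux is now the multiplet $({\rm H}_0,w_{a0},{\rm Q}^a{}_0,{\rm R}_0)$, which includes non-geometric components.

\section{Summary and conclusions}
\label{sec_concl}

We have shown that the $T$-dual type II flux potential has infinitely many metastable de Sitter vacua at a fixed tadpole, for arbitrary intersection numbers. The NS-NS fluxes fix all NS-NS moduli except the dilaton near a universal Minkowski point. Diophantine approximation makes the remaining NS-NS energy small and positive. The $O7$ tension and an RR flux that does not enter the tadpole then fix the dilaton.

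As a consequence, de Sitter minima of this supergravity cannot be excluded by any combination of flux quantization, the cohomology Bianchi identities, tadpole cancellation with the sign proposed in \cite{Plauschinn}, weak coupling, large volume and large complex structure. Nor is their number finite at fixed tadpole. The result has the following limits.

\begin{itemize}
\item \emph{It is four-dimensional.} In Planck units, $m_{3/2}^2\sim k^{-1}s_k^{-2}$, whereas the string scale of the fluxless compactification is $M_s^2\sim k^{-3/2}s_k^{-2}$. The gravitino and the heavy moduli therefore lie above $M_s$. Related problems with mass hierarchies are familiar in non-geometric flux vacua \cite{scaling}. Terms of higher order in the fluxes are not controlled by our argument, and we have not constructed string vacua.

\item \emph{Quantum corrections are not part of the Theorem.} The tuning has relative size $1/(ks_k)$. The usual estimate for the leading string loop correction, $\delta K\sim g_s^2/t^2$ \cite{BHP}, is smaller than this by a factor $g_s$. The instanton actions also diverge when $s_k\to\infty$. These are estimates, not proofs.

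\item \emph{We impose the Bianchi identities of \cite{Shukla}.} On toroidal orbifolds the tensorial identities are stronger, and further identities may exist for CY threefolds \cite{GSS}. We have not imposed these, and our result does not decide the toroidal cases left open in \cite{AGLS}.

\item \emph{Some cases are not covered.} For $3\leq h^{2,1}_-\leq h^{1,1}$ we leave one more RR axion flat than the Bianchi identities require, because one symplectic pair is reserved for $F''$. Orientifolds with only $O3$-planes would need a finer tuning of $H$.
\end{itemize}

\noindent
If these vacua are absent from string theory, the reason must therefore be a further constraint on the fluxes, or a correction to the potential beyond (A) and (B). The fluxes (\ref{eq:seed}) provide a simple test case for either possibility.

\appendix
\section{$T$-dual dictionary for the de Sitter families}
\label{sec_table}

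Table \ref{tab} lists the behaviour of the vacua in the two duality frames. The pairing of the fields and fluxes is that of \cite{Shukla}. We use $j$ and $\mu$ for the type IIA indices that are mirror to $a$ and $\alpha$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|c|}
\hline
 & Type IIB & Type IIA & Large $k$\\
\hline\hline
Growing NS-NS flux & $H$ & ${\rm H}_0,\ w_{a0},\ {\rm Q}^a{}_0,\ {\rm R}_0$ & $k$\\
\hline
Fixed NS-NS flux & $\omega_a$ & ${\rm H}_j,\ w_{aj},\ {\rm Q}^a{}_j,\ {\rm R}_j$ & constant\\
 & $\hat Q^\alpha$ & ${\rm H}^\mu,\ w_a{}^\mu,\ {\rm Q}^{a\mu},\ {\rm R}^\mu$ & constant\\
\hline
RR flux & $F$ & $e_0,\ e_a,\ m^a,\ m^0$ & $\sqrt{ks_k}$\\
\hline
Tadpoles & $D3,\ D5,\ D7$ & $D6$ & constant\\
\hline
Saxions & $s$ & $({\rm z}^0)^{-1}$ & $s_k$\\
 & $t^\alpha$ & ${\rm z}^\mu$ & $\sqrt k$\\
 & $u^i$ & ${\rm t}^a$ & convergent\\
\hline
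Vacuum energy & $V$ & $V$ & $k^{-2}s_k^{-3}$\\
\hline
No flat axions if & $h^{2,1}_->h^{1,1}$ & $h^{1,1}_->h^{2,1}$ & \\
\hline
\end{tabular}
\caption{The vacua of the Theorem in type IIB and type IIA variables.}
\label{tab}
\end{table}

\end{document}
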